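\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
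\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{A spectral classification of collisions for the general multipeakon solution of Novikov's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Hone, Lundmark and Szmigielski computed the $n$-peakon solutions of
  Novikov's equation with positive amplitudes, which never collide.
  In this paper their formulas are extended to all real initial data,
  including data with purely imaginary eigenvalues, and the collisions
  are classified. If every eigenvalue is real or purely imaginary,
  there are at most $2^n-n-1$ collisions. Otherwise there is one in
  every time interval of a certain length, which depends only on the
  spectrum. A solution is collision-free with bounded amplitudes if
  and only if all amplitudes have the same sign. Boundedness cannot be
  dropped: for each odd $n\ge3$ there are collision-free solutions
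  with alternating signs. The largest possible order of a collision is
  also determined.
\end{abstract}

\section{Introduction}

Novikov's equation \cite{novikov,hone-wang}, a cubically nonlinear
relative of the Camassa--Holm equation \cite{camassa-holm}, has weak
solutions made of $n$ peaked waves. Hone, Lundmark and Szmigielski
\cite{HLS} found them in closed form when all amplitudes are positive,
in which case the peaks never meet. If both signs are present, a
peakon may collide with an antipeakon, and the two amplitudes then
become infinite. The aim of this paper is to solve the peakon
equations for all real data and to find out when, and how often,
collisions take place.

The answer depends on the $n$ eigenvalues of the associated spectral
problem. If none of them is purely imaginary, there are exactly three
possibilities (Corollary~\ref{cor:trichotomy}):
\begin{itemize}
\item the amplitudes have one sign, and there are no collisions;
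\item both signs occur, the spectrum is real, and the number of
  collisions on the whole time axis is between $1$ and $2^n-n-1$;
\item the spectrum is not real, and every time interval of
  length~$\tau$ contains a collision, where $\tau$ depends only on the
  spectrum.
\end{itemize}

Purely imaginary eigenvalues do occur, and they cause division by zero
in the formulas of \cite{HLS}. Theorem~\ref{thm:solution} gives the
solution with no restriction on the spectrum. It also shows that a gap
closes like $(t-t_0)^{4j}$ with $j\le n-1$, which is sharp. Each pair
of imaginary eigenvalues corresponds to a peakon and an antipeakon
that meet at a finite position only after infinite time
(Theorem~\ref{thm:asymptotics}). This leads to solutions of mixed sign
that never collide (Example~\ref{ex:eternal} and
Theorem~\ref{thm:eternal}), in contrast to the behaviour of smooth
solutions.

We represent the positions as logarithms of distances from a linearly
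evolving vector to its Krylov subspaces. Collisions are then zeros of
Pfaffians. These zeros cannot be counted from the signs of the
spectral data alone (Example~\ref{ex:four}), and we prove their
existence by means of quantities that would be strictly monotone if
there were no collisions.

\section{Background}
\label{sec:background}

Novikov's equation is
$u_t-u_{xxt}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx}$.
Following \cite{HLS}, we call $u$ a weak solution if, for every~$t$,
we have $u(\cdot,t)\in W^{1,3}_{\mathrm{loc}}(\R)$, the derivative
$u_t$ exists as a distribution in~$x$, and
\begin{equation}
  \label{eq:weak}
  (1-\partial_x^2)u_t+(4-\partial_x^2)\partial_x\bigl(\tfrac13u^3\bigr)
  +\partial_x\bigl(\tfrac32uu_x^2\bigr)+\tfrac12u_x^3=0.
\end{equation}
The function $u=\sum_{k=1}^n m_k(t)e^{-\abs{x-x_k(t)}}$ is a weak
solution when
\begin{equation}
  \label{eq:ode}
  \dot x_k=u(x_k)^2,\qquad
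  \dot m_k=-m_k\,u(x_k)\,\frac{u_x(x_k^-)+u_x(x_k^+)}{2}.
\end{equation}
Our phase space is
$\cM=\{x_1<\dots<x_n,\ \text{all } m_k\ne0\}$,
and we write $k'=n+1-k$. Let $P=\diag(m_1,\dots,m_n)$,
$E_{jk}=e^{-\abs{x_j-x_k}}$ and $T_{jk}=1+\sgn(j-k)$.
The \emph{eigenvalues} $\lambda_1,\dots,\lambda_n$ of a point of~$\cM$
are the zeros of $\det(I-\lambda TPEP)$. Both the eigenvalues and the
ODEs are invariant under a change of sign of all amplitudes, and under
the reflection
\begin{equation}
  \label{eq:reflection}
  \bigl(x_k(t),m_k(t)\bigr)\mapsto\bigl(-x_{k'}(-t),m_{k'}(-t)\bigr).
\end{equation}

When all $m_k>0$, the solution stays in $\cM$ for all real~$t$, with
bounded amplitudes \cite[Theorem~4.5 and its proof]{HLS}. The
eigenvalues are then positive and simple, and the main result
\cite[Theorem~9.1]{HLS} is
\begin{equation}
  \label{eq:solution}
  x_{k'}=\frac12\ln\frac{Z_k}{W_{k-1}},\qquad
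  m_{k'}=\frac{\sqrt{Z_kW_{k-1}}}{U_kU_{k-1}}.
\end{equation}
Here $Z_k$, $W_k$ and $U_k^2$ are determinants with entries
\begin{equation}
  \label{eq:old-bimoments}
  G_{ab}=2\sum_{i,j=1}^n\frac{\lambda_i^a\lambda_j^b}{\lambda_i+\lambda_j}\,b_ib_j,
  \qquad b_i(t)=b_i(0)e^{t/\lambda_i}.
\end{equation}
Chang, Hu, Li and Zhao \cite{CHLZ} rewrote this solution in terms of
Pfaffians; see also \cite{chang}.

The closest earlier work on mixed signs is that of Kardell and
Lundmark \cite{kardell}, for which we rely on the accounts in
\cite{lundmark-shuaib,review}. They used \eqref{eq:solution} with
negative and complex parameters, gave modified formulas for multiple
eigenvalues, and described oscillating clusters with infinitely many
collisions. It is also known that gaps close like $(t-t_0)^{4j}$ and
that $j>1$ is possible \cite[Example~6.5]{lundmark-shuaib}. We claim
no novelty for those facts, or for the solution formulas when all
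eigenvalues have positive real part. What we add is the case of
imaginary eigenvalues, the sharp bound on~$j$, and the collision
criteria of Section~\ref{sec:collisions}, which hold for every $n$ and
every spectrum. Two-peakon collisions were studied in \cite{HHK}, and
conservative continuation of general solutions in \cite{CCL}. For
related questions on Camassa--Holm peakons and the indefinite Toda
lattice, see \cite{BSS,kodama-ye}.

For data in $H^s(\R)$ with $s>5/2$, Liu, Luo and Yin \cite{LLY} have
proved that the solution breaks in finite time exactly when
$u-u_{xx}$ changes sign. Their proof uses an operator $K$ with
symmetric part of rank one, and distances to subspaces moved by the
exponential of its adjoint. The next section uses a
finite-dimensional counterpart of that structure. Multipeakons are
not covered by their theorem, and we shall see that its conclusion
fails for them.

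\section{Forward spectral problem}
\label{sec:forward}

We write $a\otimes b$ for the operator $z\mapsto\ip{b}{z}\,a$.

\begin{definition}
  A \emph{system} $(\cH,K,v,f)$ consists of a real $n$-dimensional
  Euclidean space~$\cH$, an invertible operator~$K$, a vector $v\ne0$
  such that
  \begin{equation}
    \label{eq:rank-one}
    K+K^*=2\,v\otimes v,
  \end{equation}
  and a cyclic vector~$f$ for~$K$. Systems related by an isometry are
  identified. A system evolves in time by $f(t)=e^{tK}f$, with $\cH$,
  $K$ and $v$ fixed.
\end{definition}

Put $\Lambda=K^{-1}$ and $\ell=\Lambda^*v$, so that
\begin{equation}
  \label{eq:ell}
  \Lambda+\Lambda^*=2\,\ell\otimes\ell,\qquad \ip{\ell}{Kz}=\ip{v}{z}.
\end{equation}
Define the Krylov subspaces
\begin{equation*}
  F_k=\spn(f,\Lambda f,\dots,\Lambda^{k-1}f),\qquad D_k=\Lambda F_k,
\end{equation*}
and let $\Pi_k$ be the orthogonal projection onto~$D_k$, with
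$\Pi_0=0$. For $1\le k\le n$ set
\begin{equation}
  \rho_k=f-\Pi_{k-1}f,\qquad y_k=\abs{\rho_k}^2,\qquad
  w_k=\ip{v}{\rho_k},\qquad l_k=\ip{\ell}{\rho_k}.
\end{equation}
The $\rho_k$ are the residuals of the GMRES iteration
\cite{saad-schultz} for the equation $\Lambda z=f$. They are nonzero
because $f$ is cyclic, and they satisfy $\rho_k\in F_k$ and
$\ip{\rho_i}{\rho_j}=y_{\max(i,j)}$.

\begin{proposition}
  \label{prop:forward}
  Given a point of~$\cM$, equip $\R^n$ with the inner product
  $\ip{\be_i}{\be_j}=E_{ij}$, and let
  \begin{equation}
    \label{eq:peakon-system}
    K=\sum_{i,j}T_{ij}m_im_j\,\be_i\otimes\be_j,\qquad
    v=\sum_i m_i\be_i,\qquad f=e^{x_n}\be_n.
  \end{equation}
  This is a system, $\Lambda$ has the eigenvalues
  $\lambda_1,\dots,\lambda_n$, and $\rho_k=e^{x_{k'}}\be_{k'}$.
\end{proposition}

\begin{proof}
  The matrix $E$ is positive definite, and $T_{ij}+T_{ji}=2$ gives
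  \eqref{eq:rank-one}. The matrix of $K$ is $PTPE$, which is
  invertible and similar to $TPEP$.

  Put $\tilde\rho_k=e^{x_{k'}}\be_{k'}$. Let $\tilde F_k$ be the span
  of $\tilde\rho_1,\dots,\tilde\rho_k$, and let $\tilde D_k$ be the
  orthogonal complement of $\tilde\rho_{k+1},\dots,\tilde\rho_n$.
  Since $T$ is lower triangular, $K\tilde D_k=\tilde F_k$. For
  $i\le j$ we have $\ip{\tilde\rho_i}{\tilde\rho_j}=e^{2x_{j'}}$, so
  the vectors $f-\tilde\rho_i$ with $2\le i\le k$ form a basis of
  $\tilde D_{k-1}$. Hence $\tilde F_k=\R f+\Lambda\tilde F_{k-1}$.
  By induction $\tilde F_k=F_k$ and $\tilde D_k=D_k$. It follows that
  $f$ is cyclic and that $\tilde\rho_k=\rho_k$.
\end{proof}

The \emph{moments} and \emph{bimoments} of a system are
\begin{equation}
  \beta_a(t)=\ip{\ell}{\Lambda^af(t)},\qquad
  G_{ab}(t)=\ip{\Lambda^af(t)}{\Lambda^bf(t)}.
\end{equation}
By the \emph{order} and the \emph{exponents} of an exponential
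polynomial we mean the order and the characteristic roots of the
minimal linear ODE with constant coefficients that it satisfies.

\begin{definition}
  \label{def:data}
  \emph{Spectral data} consist of integers $p\ge1$ and $r\ge0$ with
  $p+2r=n$, a real exponential polynomial $\beta(t)$ of order~$p$
  whose exponents have positive real part, frequencies
  $0<\omega_1<\dots<\omega_r$, and weights $c_1,\dots,c_r>0$.
\end{definition}

\begin{theorem}
  \label{thm:data}
  Systems correspond bijectively to spectral data, through
  \begin{gather}
    \label{eq:moments}
    \beta_{-1}=\dot\beta,\qquad \beta_0=\beta,\qquad
    \beta_{a+1}(t)=\int_{-\infty}^t\beta_a(s)\,ds,\\
    \label{eq:bimoments}
    G_{ab}(t)=2\int_{-\infty}^t\beta_{a-1}(s)\beta_{b-1}(s)\,ds
    +\sum_{j=1}^r c_j\,\omega_j^{a+b}\cos\frac{(a-b)\pi}{2}.
  \end{gather}
  The eigenvalues of $\Lambda$ are the reciprocals of the exponents
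  of~$\beta$, together with the numbers $\pm i\omega_j$.
\end{theorem}

\begin{proof}
  We use the standard splitting from Liv\v{s}ic's theory of
  non-selfadjoint operators. Let
  \begin{equation*}
    \cN=\{z:\ip{v}{e^{tK}z}=0\text{ for all }t\},\qquad \cV=\cN^\perp .
  \end{equation*}
  The space $\cN$ is invariant under~$K$, and $K^*z=-Kz$ for
  $z\in\cN$. Thus $\cN$ and $\cV$ are both invariant under $K$
  and~$K^*$, and $v,\ell\in\cV$. The components $f_\cN$ and $f_\cV$
  of $f$ are cyclic in their respective spaces.

  On $\cN$ the operator $\Lambda$ is skew-symmetric and invertible. So
  $\cN$ is an orthogonal sum of $r$ planes, on which $\Lambda$ acts as
  $\omega_j>0$ times a quarter turn. By cyclicity the $\omega_j$ are
  distinct, and the component of $f$ in the $j$th plane has squared
  length $c_j>0$. These planes contribute the sum in
  \eqref{eq:bimoments}.

  Suppose $Kz=\alpha z$, with $z\ne0$ in the complexification
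  of~$\cV$. Then
  $(\operatorname{Re}\alpha)\abs{z}^2=\abs{\ip{v}{z}}^2$. This is
  positive, since otherwise $z$ would lie in the complexification
  of~$\cN$. Hence $f_\cV(t)$ decays exponentially as $t\to-\infty$,
  and \eqref{eq:moments}--\eqref{eq:bimoments} follow from
  $\dot\beta_a=\beta_{a-1}$ and $\dot G_{ab}=2\beta_{a-1}\beta_{b-1}$.
  A polynomial $q$ satisfies $q(d/dt)\beta_0=0$ exactly when
  $q(K)f_\cV=0$. So $\beta=\beta_0$ has order $p=\dim\cV$, and its
  exponents are the eigenvalues of $K$ on~$\cV$.

  Since the vectors $\Lambda^af$ span~$\cH$, the numbers $G_{ab}(0)$
  and $\beta_a(0)$ determine the system. To realize given spectral
  data, let $\cV$ be the span of $\beta$ and its derivatives, with
  \begin{equation*}
    \ip{z_1}{z_2}=2\int_{-\infty}^0z_1z_2\,dt,\qquad K=\frac{d}{dt},
    \qquad \ip{v}{z}=z(0),\qquad f_\cV=\dot\beta,
  \end{equation*}
  and add $r$ planes as above. Then \eqref{eq:rank-one} is integration
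  by parts. The vector $f$ is cyclic because its components are cyclic
  and the summands have disjoint spectra.
\end{proof}

For $r=0$ and $\beta=\sum_i b_i(t)$, formula \eqref{eq:bimoments}
reduces to \eqref{eq:old-bimoments}.

\section{Inverse spectral problem}
\label{sec:inverse}

For vectors $z_1,\dots,z_k$, let $L$ be the column with entries
$L_i=\ip{\ell}{z_i}$, and let
$S_{ij}=L_iL_j-\ip{\Lambda z_i}{z_j}$. The matrix $S$ is
skew-symmetric by \eqref{eq:ell}. Define
\begin{equation}
  \label{eq:Omega}
  \Omega(z_1,\dots,z_k)=
  \begin{cases}
    \Pf S, & k\text{ even},\\[1ex]
    \Pf\begin{pmatrix}S&L\\-L^*&0\end{pmatrix}, & k\text{ odd}.
  \end{cases}
\end{equation}
This is an alternating multilinear form. The two further properties
that we need are in Lemma~\ref{lem:pfaffian}. Now put $Z_0=W_0=U_0=1$
and, for $1\le k\le n$,
\begin{equation}
  \label{eq:ZWU}
  \begin{gathered}
    Z_k=\det(G_{ab})_{a,b=0}^{k-1},\qquad
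    W_k=\det(G_{ab})_{a,b=1}^{k},\\
    U_k=\Omega(f,\Lambda f,\dots,\Lambda^{k-1}f).
  \end{gathered}
\end{equation}
The entries of the Pfaffian $U_k$ are $\beta_a\beta_b-G_{a+1,b}$
and~$\beta_a$, so all three quantities are explicit in the spectral
data. For instance,
\begin{equation}
  \label{eq:U12}
  U_1=\beta_0,\qquad U_2=\beta_0\beta_1-G_{11}.
\end{equation}
The Gram determinants $Z_k$ and $W_k$ are positive. By
Lemma~\ref{lem:pfaffian}(a),
\begin{equation}
  \label{eq:Usquared}
  U_k^2=\det(G_{a+1,b})_{a,b=0}^{k-1}.
\end{equation}

Let $q_1,\dots,q_n$ be the orthonormal basis obtained from
$f,\Lambda f,\dots,\Lambda^{n-1}f$ by the Gram--Schmidt process. In
this basis $\Lambda$ is an upper Hessenberg matrix, with subdiagonal
entries $h_k=\ip{q_{k+1}}{\Lambda q_k}>0$. Write
$\ell_k=\ip{\ell}{q_k}$ and
$\pi_k=\Omega(q_1,\dots,q_k)=U_k/\sqrt{Z_k}$.
Lemma~\ref{lem:pfaffian}(b) gives
\begin{equation}
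  \label{eq:continuant}
  \pi_0=1,\qquad \pi_1=\ell_1,\qquad
  \pi_{k+1}=\ell_{k+1}\pi_k-h_k\pi_{k-1}.
\end{equation}

\begin{lemma}
  \label{lem:gaps}
  We have $y_k=Z_k/W_{k-1}$ and, for $k<n$,
  \begin{equation}
    \label{eq:gap}
    \abs{\rho_k-\rho_{k+1}}^2=y_k-y_{k+1}=\frac{U_k^4}{W_{k-1}W_k}.
  \end{equation}
  Moreover $U_n\ne0$, and if $U_k=0$ then $U_{k-1}U_{k+1}<0$.
\end{lemma}

\begin{proof}
  The first formula is the usual expression for the squared distance
  from $f$ to $D_{k-1}$. The Desnanot--Jacobi identity and
  \eqref{eq:Usquared} give $Z_{k+1}W_{k-1}=Z_kW_k-U_k^4$, which proves
  \eqref{eq:gap}. Next, $U_n^2=Z_n\det\Lambda\ne0$. If two consecutive
  $\pi_k$ vanished, then \eqref{eq:continuant} would force $\pi_0=0$.
  So $\pi_k=0$ implies $\pi_{k-1}\pi_{k+1}=-h_k\pi_{k-1}^2<0$.
\end{proof}

Call a system \emph{regular} if all $U_k$ are nonzero.

\begin{theorem}
  \label{thm:inverse}
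  The construction \eqref{eq:peakon-system} is a bijection from $\cM$
  onto the set of regular systems. Its inverse is given by
  \eqref{eq:solution} and \eqref{eq:ZWU}. For a regular system,
  \begin{equation}
    \label{eq:lk}
    l_k=(-1)^{k-1}\frac{e^{x_{k'}}}{m_{k'}}
    =(-1)^{k-1}\frac{U_kU_{k-1}}{W_{k-1}}.
  \end{equation}
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop:forward} and \eqref{eq:gap}, the system
  \eqref{eq:peakon-system} is regular, and the peakon variables are
  recovered from it by
  \begin{equation}
    \label{eq:recover}
    e^{2x_{k'}}=y_k,\qquad v=\sum_k\mu_k\rho_k,\qquad m_{k'}=\mu_ke^{x_{k'}}.
  \end{equation}

  Conversely, take any regular system. The vectors $\rho_k-\rho_{k+1}$
  and $\rho_n$ are orthogonal and nonzero, so the $\rho_k$ form a
  basis. Thus \eqref{eq:recover} defines $x_1<\dots<x_n$ and
  $m_1,\dots,m_n$. The unit vectors $\be_{k'}=\rho_k/\abs{\rho_k}$
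  have Gram matrix~$E$. Let $\rho_k^*$ be the dual basis of
  the~$\rho_k$, and write $K=\sum C_{ij}\,\rho_i\otimes\rho_j$. The
  space $D_j$ is the orthogonal complement of
  $\rho_{j+1},\dots,\rho_n$, so it contains $\rho_j^*$. Also
  $KD_j=F_j=\spn(\rho_1,\dots,\rho_j)$. Hence $C$ is upper triangular.
  Since $C_{ij}+C_{ji}=2\mu_i\mu_j$ by \eqref{eq:rank-one}, we obtain
  \begin{equation}
    \label{eq:K-residuals}
    K=\sum_i\mu_i^2\,\rho_i\otimes\rho_i
    +2\sum_{i<j}\mu_i\mu_j\,\rho_i\otimes\rho_j.
  \end{equation}
  This is \eqref{eq:peakon-system}, and all $\mu_i$ are nonzero because
  $K$ is invertible.

  It remains to prove \eqref{eq:lk}. The identity
  $\ip{\ell}{K\rho_k^*}=\ip{v}{\rho_k^*}=\mu_k$ says that
  $\mu_kl_k+2\sum_{i<k}\mu_il_i=1$. Therefore $\mu_kl_k=(-1)^{k-1}$,
  which is the first equality. For $i>j$, the vector
  $\Lambda\rho_j\in D_j$ is orthogonal to~$\rho_i$. So
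  Lemma~\ref{lem:pfaffian}(b) gives
  $\Omega(\rho_1,\dots,\rho_k)=l_1\cdots l_k$. By Cramer's rule and
  \eqref{eq:Usquared}, the coefficient of $\Lambda^{k-1}f$ in $\rho_k$
  is $\gamma_k=(-1)^{k-1}U_{k-1}^2/W_{k-1}$. As $\Omega$ is
  alternating, $l_1\cdots l_k=\gamma_1\cdots\gamma_k\,U_k$. Thus
  $l_k=\gamma_kU_k/U_{k-1}$, which is the second equality.
\end{proof}

\section{The multipeakon solution}
\label{sec:solution}

We now let the system evolve. The quantities $\rho_k$, $\Pi_k$, $Z_k$,
$W_k$ and $U_k$ are real-analytic functions of $t\in\R$. At regular
times we use the variables \eqref{eq:recover}, and we write
$R_k=\mu_1+\dots+\mu_k$, with $R_0=0$.

\begin{lemma}
  \label{lem:evolution}
  For all~$t$,
  \begin{equation}
    \label{eq:rho-dot}
    \dot\rho_k=K\rho_k-2w_k\Pi_{k-1}v.
  \end{equation}
  At regular times,
  \begin{equation}
    \label{eq:y-mu-dot}
    \dot y_k=2w_k^2,\qquad \dot\mu_k=-w_k\mu_k(R_k+R_{k-1}),
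  \end{equation}
  and these equations are equivalent to \eqref{eq:ode}.
\end{lemma}

\begin{proof}
  The vector $\rho_k$ is $f(t)$ plus a combination of
  $\Lambda f(t),\dots,\Lambda^{k-1}f(t)$. Hence
  $\delta=\dot\rho_k-K\rho_k$ lies in $D_{k-1}$. Differentiating
  $\ip{\rho_k}{z}=0$ for $z=\Lambda^af(t)$, $1\le a<k$, gives
  $\ip{\delta}{z}+2w_k\ip{v}{z}=0$. This proves \eqref{eq:rho-dot},
  and then $\dot y_k=2\ip{\rho_k}{K\rho_k}=2w_k^2$.

  At regular times, $\Pi_{k-1}v=\sum_{i<k}\mu_i(\rho_i-\rho_k)$.
  Differentiating the constant vector $v=\sum\mu_k\rho_k$ therefore
  gives
  \begin{equation*}
    0=\sum_k\dot\mu_k\rho_k+Kv-2\sum_{i<k}\mu_i\mu_kw_k(\rho_i-\rho_k).
  \end{equation*}
  By \eqref{eq:K-residuals},
  $Kv=\sum_k\mu_k^2w_k\rho_k+2\sum_{i<k}\mu_i\mu_kw_k\rho_i$.
  So $\dot\mu_k=-\mu_kw_k(\mu_k+2R_{k-1})$, as claimed. To pass to
  \eqref{eq:ode}, note that at $x=x_{k'}$ we have
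  $w_k=e^xu(x)$ and
  $e^x(R_k+R_{k-1})=u(x)+\frac12\bigl(u_x(x^-)+u_x(x^+)\bigr)$.
\end{proof}

\begin{lemma}
  \label{lem:order}
  No $U_k$ vanishes identically, and every zero of $U_k$ has
  multiplicity at most $p-1$.
\end{lemma}

\begin{proof}
  Suppose that $U_k(0)=0$. Then $k<n$, and
  $\rho:=\rho_k(0)=\rho_{k+1}(0)$. The vector $\Lambda\rho\in D_k$ is
  orthogonal to~$\rho$, so $l_k(0)=0$ by \eqref{eq:ell}. We will
  compare $l_k(t)$ with
  \begin{equation*}
    \phi(t)=\ip{\ell}{e^{tK}\rho}.
  \end{equation*}

  First we show that $\rho\notin\cN$. Write $\rho=g(\Lambda)f$, where
  $g$ is a polynomial of degree less than~$k$. If $\rho\in\cN$, then
  $g(\Lambda)f_\cV=0$, so $g$ has a zero $\lambda$ with
  $\operatorname{Re}\lambda>0$. After complexification,
  $\rho=(\Lambda-\lambda)z$ with $z\in F_{k-1}$, and hence
  $\rho\perp\Lambda z$. Taking components in~$\cN$, we get
  $\rho=(\Lambda-\lambda)z_\cN$ and $\rho\perp\Lambda z_\cN$. Thus
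  \begin{equation*}
    0<\abs{\Lambda z_\cN}^2=\lambda\ip{z_\cN}{\Lambda z_\cN}.
  \end{equation*}
  The last inner product is purely imaginary, since $\Lambda$ is
  skew-symmetric on~$\cN$. This contradicts
  $\operatorname{Re}\lambda>0$. Consequently
  $\dot\phi=\ip{v}{e^{tK}\rho}$ is not identically zero. Because
  $\ell\in\cV$, the function $\phi$ satisfies a linear ODE of
  order~$p$. So it vanishes at $t=0$ to order at most $p-1$.

  Next, variation of constants in \eqref{eq:rho-dot} gives
  \begin{equation*}
    w_k(t)=\dot\phi(t)-2\int_0^t\ip{v}{e^{(t-s)K}\Pi_{k-1}(s)v}\,w_k(s)\,ds.
  \end{equation*}
  The kernel is locally bounded, so $w_k$ and $\dot\phi$ vanish at $0$
  to the same order. From \eqref{eq:rho-dot} we also get
  \begin{equation*}
    \dot l_k=\theta\,w_k,\qquad \theta=1-2\ip{\ell}{\Pi_{k-1}v}.
  \end{equation*}
  We claim that $\theta(0)=\pm1$. At $t=0$, let $d$ span the
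  orthogonal complement of $D_{k-1}$ in~$D_k$. Since
  $\rho_k=\rho_{k+1}$, we have $d\perp f$. Hence $d$ is orthogonal to
  $F_k=\R f+D_{k-1}$, which contains~$Kd$. By \eqref{eq:rank-one},
  $\ip{v}{d}=0$, so that $\Pi_{k-1}v=\Pi_kv$. The vector
  $z=\Lambda\Pi_{k-1}v$ lies in~$D_k$, and therefore
  \begin{equation*}
    \ip{v}{z}^2=\ip{Kz}{z}=\ip{\Pi_kv}{z}=\ip{v}{z}.
  \end{equation*}
  So $\ip{\ell}{\Pi_{k-1}v}=\ip{v}{z}$ is $0$ or~$1$, which proves the
  claim.

  It follows that $l_k$ and $\phi$ vanish at $0$ to the same order.
  In particular, every zero of $U_k$ is an isolated zero of~$l_k$, so
  $U_k\not\equiv0$. This holds for each~$k$, and regular times are
  therefore dense. By continuity,
  $l_k=(-1)^{k-1}U_kU_{k-1}/W_{k-1}$ for all~$t$. Since
  $U_{k-1}(0)\ne0$ by Lemma~\ref{lem:gaps}, the functions $U_k$ and
  $l_k$ vanish at $0$ to the same order.
\end{proof}

\begin{theorem}
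  \label{thm:solution}
  For any spectral data, define $x_k(t)$ and $m_k(t)$ by
  \eqref{eq:solution}, \eqref{eq:moments}, \eqref{eq:bimoments} and
  \eqref{eq:ZWU}.
  \begin{enumerate}
  \item[(a)] The functions $x_1\le\dots\le x_n$ and $1/m_k$ are
    real-analytic on~$\R$. Outside a discrete set of times they give a
    solution of \eqref{eq:ode} in~$\cM$. The corresponding $u$ extends
    to a weak solution for all $t\in\R$, with constant $H^1$ norm.
  \item[(b)] Each point of $\cM$ is the value at $t=0$ for exactly one
    choice of spectral data. Its eigenvalues are the reciprocals of the
    exponents of~$\beta$, together with the numbers $\pm i\omega_j$.
  \item[(c)] A collision $x_{k'}(t_0)=x_{(k+1)'}(t_0)$ occurs exactly
    when $U_k(t_0)=0$. No third peakon is at the same place, and the
    two amplitudes have opposite signs near~$t_0$. If $j$ is the
    multiplicity of the zero, then
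    \begin{equation*}
      x_{k'}-x_{(k+1)'}\sim C_1(t-t_0)^{4j},\qquad
      m_{k'}\sim C_2(t-t_0)^{-j},
    \end{equation*}
    with $C_1>0$ and $C_2\ne0$. We have $j\le p-1\le n-1$, and for
    given $p$ and $r$ every $j\in\{1,\dots,p-1\}$ occurs.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The assertion about $u$ is proved in Appendix~\ref{sec:weak}. To
  obtain a prescribed~$j$, take $U_1=\beta=(t^j+t^{p-1})e^t$.
  Everything else follows from Theorems~\ref{thm:data}
  and~\ref{thm:inverse} and Lemmas~\ref{lem:gaps},
  \ref{lem:evolution} and~\ref{lem:order}.
\end{proof}

From now on, a \emph{solution} means one of these globally defined
solutions, and $j$ is called the \emph{order} of the collision.

\begin{corollary}
  A list of $n$ nonzero complex numbers, invariant under conjugation,
  is the spectrum of a point of $\cM$ if and only if all real parts
  are nonnegative, at least one is positive, and no purely imaginary
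  number is repeated.
\end{corollary}

\begin{example}
  \label{ex:eternal}
  Take $n=3$, $\beta=e^t$ and $\omega_1=c_1=1$, so that the
  eigenvalues are $1$ and~$\pm i$. With $b=e^t$ we find
  \begin{gather*}
    Z_1=W_1=1+b^2,\qquad Z_2=W_2=1+2b^2,\qquad Z_3=4b^2,\\
    U_1=b,\qquad U_2=-1,\qquad U_3=-2b.
  \end{gather*}
  The solution is
  \begin{equation}
    \begin{aligned}
      x_1&=\frac12\ln\frac{4b^2}{1+2b^2}, & m_1&=\sqrt{1+2b^2},\\
      x_2&=\frac12\ln\frac{1+2b^2}{1+b^2}, &\qquad m_2&=-\frac{\sqrt{(1+b^2)(1+2b^2)}}{b},\\
      x_3&=\frac12\ln(1+b^2), & m_3&=\frac{\sqrt{1+b^2}}{b}.
    \end{aligned}
  \end{equation}
  The signs are $+,-,+$, and yet $x_1<x_2<x_3$ for all real~$t$.
  The last two positions tend to $0$ as $t\to-\infty$, and the first
  two tend to $\frac12\ln2$ as $t\to+\infty$.
\end{example}

\begin{example}
  \label{ex:four}
  Take $n=p=3$ and $\beta=e^{3t}-\kappa e^{2t}+e^t$, with $\kappa>0$.
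  By \eqref{eq:U12},
  \begin{equation*}
    U_1=e^t\bigl(e^{2t}-\kappa e^t+1\bigr),\qquad
    U_2=-\tfrac1{30}e^{3t}\bigl(\kappa e^{2t}-10e^t+5\kappa\bigr).
  \end{equation*}
  There are four collisions if $2<\kappa<\sqrt5$, and two if
  $\kappa<2$ or $\kappa>\sqrt5$. So the eigenvalues and the signs of
  the $b_i$ do not determine the number of collisions.
\end{example}

Part (b) of the next theorem extends a statement in
\cite[Theorem~9.4]{HLS}; for asymptotics with mixed signs see also
\cite{kardell}. We include a short proof that allows multiple
eigenvalues.

\begin{theorem}[Asymptotics]
  \label{thm:asymptotics}
  \leavevmode
  \begin{enumerate}
  \item[(a)] As $t\to-\infty$, the $2r$ rightmost peakons converge in
    adjacent pairs to $r$ distinct finite points, and all other
    positions tend to~$-\infty$. In each pair the amplitudes have
    opposite signs and tend to infinity in absolute value. The mirror
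    statement holds for the $2r$ leftmost peakons as $t\to+\infty$.
  \item[(b)] If the eigenvalues are real, with
    $\lambda_1\le\dots\le\lambda_n$, then all gaps tend to infinity as
    $t\to\pm\infty$, and
    \begin{equation*}
      \lim_{t\to-\infty}m_k^2=\frac1{\lambda_k}=\lim_{t\to+\infty}m_{k'}^2.
    \end{equation*}
  \end{enumerate}
\end{theorem}

\begin{proof}
  (a) As $t\to-\infty$ we have $\beta_a\to0$ and
  $G_{ab}\to\ip{\Lambda^af_\cN}{\Lambda^bf_\cN}$. Hence $Z_k$ and $W_k$
  have positive limits for $k\le2r$, while $Z_{2r+1}\to0$. Apply
  \eqref{eq:continuant} in the space~$\cN$, where all $\ell_k$ vanish.
  It shows, for $k\le2r$, that $U_k$ tends to zero if $k$ is odd, and
  to a nonzero limit of sign $(-1)^{k/2}$ if $k$ is even. The claim
  now follows from \eqref{eq:solution} and \eqref{eq:gap}. For
  $t\to+\infty$ use the reflection \eqref{eq:reflection}, which
  preserves the spectrum and commutes with analytic continuation.

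  (b) The Pl\"ucker coordinates of $F_k(t)=e^{tK}F_k(0)$ are
  exponential polynomials with real exponents. So $F_k(t)$ converges
  in either time direction. The limit is fixed by the flow, hence
  invariant under~$\Lambda$, and $D_k(t)=\Lambda F_k(t)$ has the same
  limit. The unit vector $\be_{k'}=\rho_k/\abs{\rho_k}$ lies in $F_k$
  and is orthogonal to $D_{k-1}$. Up to sign, these vectors therefore
  converge to an orthonormal basis in which $\Lambda$ is triangular.
  Thus $E_{ij}=\ip{\be_i}{\be_j}\to0$ for $i\ne j$. By \eqref{eq:lk},
  the numbers $m_k^{-2}=\ip{\ell}{\be_k}^2=\ip{\be_k}{\Lambda\be_k}$
  converge to the eigenvalues in some order. Finally
  $\dot x_k-m_k^2\to0$, so the ordering of the positions fixes that
  order.
\end{proof}

\section{The number of collisions}
\label{sec:collisions}

Collisions are counted as pairs $(k,t_0)$ with $U_k(t_0)=0$.

\begin{theorem}
  \label{thm:dichotomy}
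  \leavevmode
  \begin{enumerate}
  \item[(a)] If every eigenvalue is real or purely imaginary, the sum
    of the orders of all collisions is at most $2^n-n-1$.
  \item[(b)] Otherwise there are constants $\tau$ and~$C$, depending
    only on the eigenvalues, such that every time interval of
    length~$\tau$ contains a collision of odd order, and contains at
    most $C$ collisions.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $K_0$ equal $K$ on $\cV$ and zero on~$\cN$. By
  \eqref{eq:moments}--\eqref{eq:bimoments}, $U_k(t)$ is unchanged if
  $f(t)$ is replaced by $e^{tK_0}f$. So $U_k$ is a linear functional
  of a linear flow on $\bigwedge^k\cH$. It is therefore a nonzero
  solution of an ODE of order $\binom nk$ with constant coefficients,
  whose characteristic roots are sums of eigenvalues of~$K_0$. In
  case~(a) these roots are real. By Rolle's theorem, $U_k$ then has at
  most $\binom nk-1$ zeros, counted with multiplicity, and summing
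  over $1\le k\le n-1$ proves~(a). In general the same bound holds on
  all intervals shorter than some length determined by the
  coefficients of the ODE. This gives the constant~$C$ in~(b), once
  $\tau$ has been found.

  To find $\tau$, we compactify the set of systems with the given
  spectrum. Let $\cJ$ be the set of pairs $(\Lambda,\ell)$ in which
  $\Lambda$ is a real upper Hessenberg matrix with the given
  eigenvalues and subdiagonal entries $h_k\ge0$, and $\ell\in\R^n$
  satisfies $\Lambda+\Lambda^*=2\ell\otimes\ell$. If $\Sigma$ is the
  skew-symmetric part of~$\Lambda$, then
  \begin{equation*}
    \tr\Lambda=\abs{\ell}^2,\qquad
    \tr\Lambda^2=\abs{\ell}^4-\tr\Sigma^*\Sigma .
  \end{equation*}
  Hence $\cJ$ is bounded, and it is clearly closed. Formula
  \eqref{eq:continuant} defines continuous functions $\pi_k$ on~$\cJ$.

  As in Symes's solution of the Toda lattice \cite{symes}, factor
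  $\exp(t\Lambda^{-1})=QB$, with $Q$ orthogonal and $B$ upper
  triangular with positive diagonal. Since
  $Q^*\Lambda Q=B\Lambda B^{-1}$, the rule
  \begin{equation*}
    (\Lambda,\ell)\mapsto(Q^*\Lambda Q,\,Q^*\ell)
  \end{equation*}
  defines a continuous flow on~$\cJ$. When all $h_k>0$, it is the
  evolution of a system, written in the moving basis
  $q_1(t),\dots,q_n(t)$. When some $h_k$ vanish, $\Lambda$ is block
  triangular and $Q$ is block diagonal. Each diagonal block then
  evolves on its own, by the same rule.

  Suppose that no $\tau$ has the required property. After shifting
  time, we find for each $\nu\ge1$ an orbit in $\cJ$ on which no
  $\pi_k$ changes sign for $\abs{t}\le\nu$. By compactness, there are
  signs $\varepsilon_k$ for which the set
  \begin{equation*}
    \{\zeta\in\cJ:\ \varepsilon_k\pi_k(\zeta(t))\ge0
    \text{ for all $k$ and all $t\in\R$}\}
  \end{equation*}
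  is nonempty. This set is compact and invariant. By Birkhoff's
  recurrence theorem it contains a point $\zeta$ such that
  $\zeta(t_\nu)\to\zeta$ for some sequence $t_\nu\to+\infty$.

  Split $\zeta$ into diagonal blocks with positive subdiagonal
  entries. One block has an eigenvalue that is neither real nor purely
  imaginary. This block has size at least two and positive trace. So
  its part of $\ell$ is nonzero, and it defines a system with the
  first basis vector as~$f$. If the block begins in row $i+1$, then
  its own functions $\pi_1$ and $\pi_2$ are $\pi_{i+1}/\pi_i$ and
  $\pi_{i+2}/\pi_i$, by \eqref{eq:continuant}. Here $\pi_i^2$ is the
  product of the determinants of the preceding blocks, by
  Lemma~\ref{lem:pfaffian}(a), and so it is a nonzero constant.

  For the system defined by this block, $U_1U_2$ therefore never
  changes sign. By Lemma~\ref{lem:order} its zeros are isolated. Now
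  $\dot\beta_1=\beta_0$ and $\dot G_{11}=2\beta_0^2$, so
  \eqref{eq:U12} gives
  \begin{equation}
    \label{eq:lyapunov-one}
    \frac{d}{dt}\,\frac{\beta_1}{\sqrt{G_{11}}}=-\frac{U_1U_2}{G_{11}^{3/2}}.
  \end{equation}
  Hence $\beta_1/\sqrt{G_{11}}$ is strictly monotone. In terms of the
  entries of the block, it equals
  $(\ell_1^3+h_1\ell_2)/\sqrt{\ell_1^4+h_1^2}$, which is continuous
  at~$\zeta$ because $h_1>0$. This contradicts
  $\zeta(t_\nu)\to\zeta$.
\end{proof}

In particular, in case~(b) the lifespan of the solution of
\eqref{eq:ode} in $\cM$ is at most~$\tau$, uniformly over all initial
data with the given spectrum. We turn to solutions with no collisions
at all.

\begin{theorem}
  \label{thm:eternal}
  For a solution that has no collision at any real time, the following
  are equivalent:
  \begin{enumerate}
  \item[(i)] all amplitudes have the same sign;
  \item[(ii)] the amplitudes are bounded;
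  \item[(iii)] no eigenvalue is purely imaginary.
  \end{enumerate}
  For odd $n\ge3$, the spectral data with $p=1$ give an
  $(n+1)$-parameter family of solutions that have no collisions and
  whose amplitudes alternate in sign.
\end{theorem}

\begin{proof}
  That (i) implies (ii) was recalled in Section~\ref{sec:background},
  and (ii) implies (iii) by Theorem~\ref{thm:asymptotics}(a).

  Assume (iii). By Theorem~\ref{thm:dichotomy}(b) the spectrum is
  real, say $0<\lambda_1\le\dots\le\lambda_n$. Suppose that (i) fails.
  After changing all signs if necessary, there is a $k\ge2$ such that,
  for all~$t$,
  \begin{equation*}
    \mu_1,\dots,\mu_{k-1}>0>\mu_k .
  \end{equation*}
  Put $s_i=y_i-y_{i+1}>0$. From $\ip{\rho_i}{\rho_j}=y_{\max(i,j)}$ we
  get $w_i-w_{i+1}=R_is_i$. So \eqref{eq:y-mu-dot} gives
  $\dot s_i=2R_is_i(w_i+w_{i+1})$. Summation by parts gives
  \begin{equation}
    \label{eq:R-dot}
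    \dot R_k=-\sum_{i\le k}w_i(R_i^2-R_{i-1}^2)
    =-w_kR_k^2-\sum_{i<k}R_i^3s_i .
  \end{equation}
  (This is a discrete form of the equation for $u\pm u_x$ along
  characteristics used in \cite{CGLQ,LLY}.) The function
  $\Gamma=\mu_k\prod_{i<k}\mu_i\sqrt{s_i}$ is negative, and
  \begin{equation*}
    \frac{\dot\Gamma}{\Gamma}
    =-\sum_{i\le k}w_i(R_i+R_{i-1})+\sum_{i<k}R_i(w_i+w_{i+1})=-w_kR_k .
  \end{equation*}
  Since $R_i>0$ for $i<k$, we conclude that
  \begin{equation}
    \label{eq:lyapunov}
    \frac{d}{dt}\,\frac{R_k}{\Gamma}=-\frac1\Gamma\sum_{i<k}R_i^3s_i>0 .
  \end{equation}
  On the other hand,
  \begin{equation*}
    \frac{R_k}{\Gamma}
    =\frac{1+\sum_{i<k}(m_{i'}/m_{k'})\sqrt{y_k/y_i}}
          {\prod_{i<k}m_{i'}\sqrt{1-y_{i+1}/y_i}} .
  \end{equation*}
  By Theorem~\ref{thm:asymptotics}(b), this tends to
  $\sqrt{\lambda_{n-k+2}\cdots\lambda_n}$ as $t\to-\infty$ and to
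  $\sqrt{\lambda_1\cdots\lambda_{k-1}}$ as $t\to+\infty$. The second
  limit does not exceed the first, which contradicts
  \eqref{eq:lyapunov}. Hence (iii) implies~(i).

  Finally, let $p=1$ and $n=2r+1$. The parameters are the exponent and
  the coefficient of~$\beta$, together with the $\omega_j$ and
  the~$c_j$. By Lemma~\ref{lem:order} no $U_k$ has a zero, so there
  are no collisions and the signs of the amplitudes are constant.
  Theorem~\ref{thm:asymptotics}(a) gives $m_{2i}m_{2i+1}<0$ as
  $t\to-\infty$ and $m_{2i-1}m_{2i}<0$ as $t\to+\infty$, for
  $1\le i\le r$. So the signs alternate.
\end{proof}

Since solutions of one sign never collide, the last two theorems give
the classification announced in the introduction.

\begin{corollary}
  \label{cor:trichotomy}
  Consider initial data in $\cM$ with no purely imaginary eigenvalue.
  If the amplitudes have one sign, there are no collisions. If both
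  signs occur and the spectrum is real, the number of collisions for
  $t\in\R$ is at least $1$ and at most $2^n-n-1$. If the spectrum is
  not real, every time interval of length~$\tau$ contains a collision.
\end{corollary}

\begin{remark}
  The bound $2^n-n-1$ is attained for $n=2$ and, by
  Example~\ref{ex:four}, for $n=3$. We have not determined the best
  bound for $n\ge4$. Nor have we decided whether there are
  collision-free solutions with both $r\ge1$ and $p\ge2$.
\end{remark}

\appendix

\section{Pfaffian identities}

\begin{lemma}
  \label{lem:pfaffian}
  Suppose that $\Lambda+\Lambda^*=2\ell\otimes\ell$. Write
  $\Omega_k=\Omega(z_1,\dots,z_k)$, with $\Omega_0=1$.
  \begin{enumerate}
  \item[(a)] $\det\bigl(\ip{\Lambda z_i}{z_j}\bigr)_{i,j=1}^k=\Omega_k^2$.
  \item[(b)] If $k\ge2$ and $\ip{z_k}{\Lambda z_i}=0$ for $i<k-1$, then
    \begin{equation*}
      \Omega_k=\ip{\ell}{z_k}\,\Omega_{k-1}
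      -\ip{z_k}{\Lambda z_{k-1}}\,\Omega_{k-2}.
    \end{equation*}
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) In the notation of \eqref{eq:Omega}, the determinant is
  \begin{equation*}
    \det(LL^*-S)=\det(LL^*+S)=\det S+L^*(\adj S)L.
  \end{equation*}
  The last term is the determinant of the bordered matrix in
  \eqref{eq:Omega}. One of these two skew-symmetric matrices has odd
  size, and hence determinant zero. The other has
  determinant~$\Omega_k^2$.

  (b) Put $h=\ip{z_k}{\Lambda z_{k-1}}$. Then $S_{ik}=L_iL_k$ for
  $i<k-1$, and $S_{k-1,k}=L_{k-1}L_k-h$. The Pfaffian is an affine
  function of the entry $S_{k-1,k}$, with slope $\Omega_{k-2}$. So it
  suffices to evaluate it with $h$ replaced by~$0$. If $k$ is even,
  taking the factor $L_k$ out of the last row and column leaves the
  bordered matrix that defines $\Omega_{k-1}$. If $k$ is odd, subtract
  $L_k$ times the border column from column~$k$, and do the same with
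  the rows. The only entry left in row~$k$ is $L_k$, in the border
  column. In both cases the value is $L_k\Omega_{k-1}$.
\end{proof}

\section{Verification of the equation at collisions}
\label{sec:weak}

For each~$t$, let $u(\cdot,t)$ be the continuous decaying function
that takes the value $w_k/\sqrt{y_k}$ at $x_{k'}$ and satisfies
$u_{xx}=u$ elsewhere. This is well defined, because
$x_{k'}=x_{(k+1)'}$ implies $\rho_k=\rho_{k+1}$. At regular times it
equals $\sum_k m_ke^{-\abs{x-x_k}}$.

Let $t=0$ be a collision time. On each gap that stays open at $t=0$,
including the two unbounded ones, $u$ is a combination of $e^x$ and
$e^{-x}$ whose coefficients are analytic near $t=0$. On the gap
immediately to the left of $x_{k'}$, the coefficient of $e^x$
is~$R_k$. Suppose that this gap closes with order~$j$. The next gap to
the right stays open, so $R_{k-1}$ is bounded and
\begin{equation*}
  R_k=R_{k-1}+\mu_k=O(\abs{t}^{-j}).
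\end{equation*}
The function $u$ is bounded, by the maximum principle. Hence
$u_x=2R_ke^x-u=O(\abs{t}^{-j})$ on the closing gap, whose length is
$O(t^{4j})$. The integrals of $u_x^2$ and $\abs{u_x}^3$ over this gap
therefore tend to zero. It follows that $t\mapsto u(\cdot,t)$ is
continuous in $H^1(\R)\cap W^{1,3}(\R)$. In particular the identity
$\|u\|_{H^1}^2=2\sum_{i,j}m_im_jE_{ij}=2\abs{v}^2$, valid at regular
times, shows that the $H^1$ norm is constant for all~$t$.

The functions $u^3$, $uu_x^2$ and $u_x^3$ are thus continuous in $t$
with values in $L^1(\R)$. The operator $1-\partial_x^2$ is invertible
on tempered distributions. So \eqref{eq:weak} can be written as
$u_t=\mathcal F(t)$, where $\mathcal F(t)$ is a tempered distribution
depending continuously on~$t$. This equation holds for small $t\ne0$.
Pairing it with a test function and using the mean value theorem, we
see that $u_t$ exists at $t=0$ as well and equals $\mathcal F(0)$.
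This completes the proof of Theorem~\ref{thm:solution}.

\begin{thebibliography}{99}

\bibitem{BSS}
R.~Beals, D.~H. Sattinger and J.~Szmigielski.
Multipeakons and the classical moment problem.
\emph{Adv. Math.} 154 (2000), 229--257.

\bibitem{camassa-holm}
R.~Camassa and D.~D. Holm.
An integrable shallow water equation with peaked solitons.
\emph{Phys. Rev. Lett.} 71 (1993), 1661--1664.

\bibitem{chang}
X.-K. Chang.
Hermite--Pad\'e approximations with Pfaffian structures: Novikov peakon equation and integrable lattices.
arXiv:2112.12601.

\bibitem{CHLZ}
X.-K. Chang, X.-B. Hu, S.-H. Li and J.-X. Zhao.
An application of Pfaffians to multipeakons of the Novikov equation and the finite Toda lattice of BKP type.
\emph{Adv. Math.} 338 (2018), 1077--1118.

\bibitem{CCL}
G.~Chen, R.~M. Chen and Y.~Liu.
Existence and uniqueness of the global conservative weak solutions for the integrable Novikov equation.
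\emph{Indiana Univ. Math. J.} 67 (2018), 2393--2433.

\bibitem{CGLQ}
R.~M. Chen, F.~Guo, Y.~Liu and C.~Qu.
Analysis on the blow-up of solutions to a class of integrable peakon equations.
\emph{J. Funct. Anal.} 270 (2016), 2343--2374.

\bibitem{HHK}
A.~A. Himonas, C.~Holliman and C.~Kenig.
Construction of 2-peakon solutions and ill-posedness for the Novikov equation.
\emph{SIAM J. Math. Anal.} 50 (2018), 2968--3006.

\bibitem{HLS}
A.~N.~W. Hone, H.~Lundmark and J.~Szmigielski.
Explicit multipeakon solutions of Novikov's cubically nonlinear integrable Camassa--Holm type equation.
\emph{Dyn. Partial Differ. Equ.} 6 (2009), 253--289. arXiv:0903.3663.

\bibitem{hone-wang}
A.~N.~W. Hone and J.~P. Wang.
Integrable peakon equations with cubic nonlinearity.
\emph{J. Phys. A} 41 (2008), 372002.

\bibitem{kardell}
M.~Kardell and H.~Lundmark.
Peakon--antipeakon solutions of the Novikov equation.
In M.~Kardell, \emph{New Phenomena in the World of Peaked Solitons}, PhD thesis, Link\"oping University, 2016.

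\bibitem{kodama-ye}
Y.~Kodama and J.~Ye.
Toda hierarchy with indefinite metric.
\emph{Physica D} 91 (1996), 321--339.

\bibitem{LLY}
S.~Liu, Z.~Luo and Z.~Yin.
A characterization of wave breaking for the Novikov equation on the real line in terms of the initial momentum.
arXiv:2612.12294.

\bibitem{lundmark-shuaib}
H.~Lundmark and B.~Shuaib.
Ghostpeakons and characteristic curves for the Camassa--Holm, Degasperis--Procesi and Novikov equations.
\emph{SIGMA} 15 (2019), 017.

\bibitem{review}
H.~Lundmark and J.~Szmigielski.
A view of the peakon world through the lens of approximation theory.
\emph{Physica D} 440 (2022), 133446.

\bibitem{novikov}
V.~Novikov.
Generalizations of the Camassa--Holm equation.
\emph{J. Phys. A} 42 (2009), 342002.

\bibitem{saad-schultz}
Y.~Saad and M.~H. Schultz.
GMRES: a generalized minimal residual algorithm for solving nonsymmetric linear systems.
\emph{SIAM J. Sci. Statist. Comput.} 7 (1986), 856--869.

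\bibitem{symes}
W.~W. Symes.
The $QR$ algorithm and scattering for the finite nonperiodic Toda lattice.
\emph{Physica D} 4 (1982), 275--280.

\end{thebibliography}

\end{document}
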